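\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}_d}
\newcommand{\norm}[1]{\left\| #1 \right\|_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf\LARGE A Short Transport Proof of the Almost Constant\\[4pt] Lower Bound in the KLS Conjecture}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Chen's almost constant lower bound on the isoperimetric coefficient of a log-concave density in $\R^d$. Let $H$ be the Jacobian matrix of the Brenier map from the standard Gaussian to a smooth isotropic log-concave density. We show that $m(q)=\E\Tr(H^q)$ satisfies $m'(q)\le \frac q2 m(q)$, by one integration by parts and the Gaussian logarithmic Sobolev inequality for matrix-valued functions. This gives a lower bound with dimension dependency $e^{-\sqrt{\log d}}$, slightly better than Chen's. The proof uses no localization, no eigenfunction, no thin-shell estimate and no induction.
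\end{abstract}

\section{Introduction}

The isoperimetric coefficient of a probability density $p$ on $\R^d$ measures how much boundary is needed to cut off a given amount of mass. It is defined by
\begin{align*}
  \psi(p) := \inf_{S}\frac{p^+(\partial S)}{\min(p(S),p(S^c))},
  \qquad
  p^+(\partial S) := \liminf_{\epsilon\to0^+}\frac{p(\{x:\mathbf{d}(x,S)\le\epsilon\})-p(S)}{\epsilon},
\end{align*}
where $S$ runs over Borel sets with $0<p(S)<1$ and $\mathbf{d}$ is the Euclidean distance. The density is \textit{log-concave} if $p=e^{-V}$ with $V:\R^d\to\R\cup\{+\infty\}$ convex. Write $\rho(p)$ for the largest eigenvalue of its covariance matrix. Kannan, Lov\'asz and Simonovits (KLS)~\cite{KLS} conjectured that $\psi(p)\sqrt{\rho(p)}$ is bounded below by a universal constant over all log-concave densities.

They proved a bound of order $d^{-1/2}$. Using Eldan's stochastic localization~\cite{Eldan}, Lee and Vempala~\cite{LV} reached $d^{-1/4}$. Chen~\cite[Theorem 1]{Chen} was the first to beat every power of $d$: for a universal constant $c$, every log-concave $p$ and every integer $\ell\ge1$,
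\begin{align}
  \label{eq:chen}
  \psi(p)\ge\frac{1}{\left[c\cdot\ell(\log(d)+1)\right]^{\ell/2}d^{16/\ell}\cdot\sqrt{\rho(p)}}.
\end{align}
The purpose of this paper is to prove Equation~\eqref{eq:chen} as simply as we can.

Stronger bounds are now known. Klartag and Lehec~\cite{KL} obtained a polylogarithmic bound, Klartag~\cite{Klartag} obtained $(\log d)^{-1/2}$, and Letwin~\cite{Letwin} obtained $(\log d)^{-1/4}$. The conjecture itself was settled in 2026 by Bizeul, Klartag and Lehec~\cite{BKL}, Song and Zhang~\cite{SZ}, and Balasubramanian and Kasiviswanathan~\cite{BK}. Those three proofs bound cumulants of all orders and then convert the bounds into a spectral gap. To our knowledge, the shortest existing route to Equation~\eqref{eq:chen} is Klartag's, which is also presented in the notes~\cite{KLnotes}. It constructs the localization process, proves an improved Lichnerowicz inequality from Bochner's formula for the first eigenfunction, controls the covariance process by It\^o calculus, and transfers the result back to $p$ using a theorem of E.~Milman~\cite{Milman}.

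Of these steps we keep only Milman's theorem. We leave $p$ fixed and estimate the Jacobian matrix of the Brenier map from the Gaussian to $p$. Besides standard Gaussian and matrix calculus, the only other input is the classical existence and regularity theory of this map. It serves to justify the computations, and none of its constants enters the bound. We use no earlier estimate on the KLS, thin-shell or slicing constants.

The closest earlier work is the proof of the sharp thin-shell inequality by Chen and Klartag~\cite{CK}, with its extensions by Letwin~\cite{Letwin} and Bizeul~\cite{Bizeul}. There the Monge--Amp\`ere equation of a moment measure is combined with a Poincar\'e inequality to bound the second moment of a Hessian. Kipp and Milman~\cite{KM} recently gave a simple proof of the slicing theorem by transport from the Gaussian. Differentiating the Monge--Amp\`ere equation twice goes back, in this setting, to Caffarelli~\cite{Caf00}, and integral estimates for third derivatives were derived from it by Kolesnikov~\cite{Kol13,Kol14}. The trace of a $q$-th power is the potential used for the covariance process in~\cite{Eldan,LV,Chen}. What we believe to be new is that the Monge--Amp\`ere equation controls the \emph{matrix Fisher information} of every power of the Hessian. One can then use entropy in place of variance and reach all moments at once.

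\paragraph{Notation:} We write $\gamma$ for the standard Gaussian density on $\R^d$ and $G$ for a random vector with this density. For a function $u$ on $\R^d$, $\E u$ means $\E u(G)$. The symbol $\norm{\cdot}$ stands for the Euclidean norm of a vector and the spectral norm of a matrix, and $\preceq$ is the semidefinite order. A smooth function from $\R^d$ to the symmetric $d\times d$ matrices is \textit{admissible} if its eigenvalues stay in a compact subinterval of $(0,\infty)$. The divided difference of a smooth $g:(0,\infty)\to\R$ is
\begin{align*}
  g[s,t]:=\int_0^1 g'(us+(1-u)t)\,du .
\end{align*}
If $F$ is admissible and equals $\mathrm{diag}(\lambda_1,\dots,\lambda_d)$ at some point, then at that point
\begin{align}
  \label{eq:chain}
  \left(\partial_k\, g(F)\right)_{ij}=g[\lambda_i,\lambda_j]\,(\partial_kF)_{ij}.
\end{align}
This is the chain rule for matrix functions~\cite[Theorem V.3.3]{Bhatia}.

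\section{Main results}

Our bound is the following.
\begin{theorem}
  \label{thm:main}
  There is a universal constant $c_0\in(0,1]$ such that every log-concave density $p$ on $\R^d$ and every real $q\ge2$ satisfy
  \begin{align*}
    \psi(p)\ge\frac{c_0}{e^{q/4}\,d^{1/q}\cdot\sqrt{\rho(p)}}.
  \end{align*}
\end{theorem}
Given an integer $\ell\ge1$, choose $q=2\ell$. Since $c_0^{-1}e^{\ell/2}d^{1/(2\ell)}\le(e/c_0^2)^{\ell/2}d^{16/\ell}$, Equation~\eqref{eq:chen} follows for all $d$ and $\ell$, with $c=e/c_0^2$. The choice $q=2+2\sqrt{\log d}$ gives
\begin{align*}
  \psi(p)\ge\frac{c_0\,e^{-1/2-\sqrt{\log d}}}{\sqrt{\rho(p)}},
\end{align*}
whereas the best choice of $\ell$ in Equation~\eqref{eq:chen} gives an exponent of order $\sqrt{\log d\cdot\log\log d}$.

We first work with smooth densities and pass to the limit at the end. Call $p=e^{-V}$ \textit{regular} if $V$ is smooth and $a\Id\preceq\nabla^2V\preceq b\Id$ on $\R^d$ for some $0<a\le b<\infty$. The theorem comes from the following moment bound.
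\begin{lemma}
  \label{lem:moments}
  Let $p$ be regular, let $\nabla\varphi$ be the Brenier map from $\gamma$ to $p$, and set $H=\nabla^2\varphi$. For every real $q\ge1$,
  \begin{align*}
    \E\Tr(H^q)\le d\,e^{q^2/4}\rho(p)^{q/2}.
  \end{align*}
\end{lemma}
Lemma~\ref{lem:moments} is proved in Section~\ref{sub:proof_moments} by combining two estimates on the Fisher information of $H^q$, one from above and one from below. Figure~\ref{fig:outline} shows the whole argument.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={draw,rounded corners,align=center,font=\small}]
  \node (t) at (0,0) {Theorem~\ref{thm:main}};
  \node (m) at (3,0) {Lemma~\ref{lem:moments}\\ Moments};
  \node (f) at (6.8,0.7) {Lemma~\ref{lem:fisher}\\ Fisher information};
  \node (e) at (6.8,-0.7) {Lemma~\ref{lem:entropy}\\ Matrix entropy};
  \node (l) at (11,0.7) {Lemma~\ref{lem:MA}\\ Monge--Amp\`ere};
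  \draw[->,thick] (m)--(t);
  \draw[->,thick] (f)--(m);
  \draw[->,thick] (e)--(m);
  \draw[->,thick] (l)--(f);
\end{tikzpicture}
\caption{Dependencies among the lemmas}
\label{fig:outline}
\end{figure}

\subsection{The Brenier map from the Gaussian}

Fix a regular density $p=e^{-V}$. We rely on three classical facts.
\begin{itemize}
  \item There is a convex function $\varphi$, unique up to an additive constant, such that $\nabla\varphi(G)$ has density $p$ (Brenier~\cite{Brenier}).
  \item Since both densities are smooth and positive on $\R^d$, the map $\nabla\varphi$ is a smooth diffeomorphism (Caffarelli~\cite{Caf92}; see~\cite{CF} for unbounded supports).
  \item The Hessian $H=\nabla^2\varphi$ satisfies $b^{-1/2}\Id\preceq H\preceq a^{-1/2}\Id$. This is Caffarelli's contraction theorem~\cite{Caf00}, in the form~\cite[Theorem 1]{CP}, applied to $\nabla\varphi$ and to its inverse.
\end{itemize}
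In particular $H$ is admissible. The values of $a$ and $b$ play no further role.

The covariance of $p$ is used only once. For a unit vector $\theta$, Gaussian integration by parts and the Cauchy--Schwarz inequality give $\E\,\theta^\top H\theta=\Cov(\theta^\top G,\theta^\top\nabla\varphi(G))\le\sqrt{\rho(p)}$. Thus
\begin{align}
  \label{eq:mean}
  \E H\preceq\sqrt{\rho(p)}\,\Id.
\end{align}
The convexity of $V$ enters through the next lemma, which is the computation behind the contraction theorem~\cite{Caf00,Kol14}.
\begin{lemma}
  \label{lem:MA}
  Define $Lu=\gamma^{-1}\dv(\gamma H^{-1}\nabla u)$, and let $L$ act on matrices entry by entry. Then $LH\succeq-\Id$.
\end{lemma}
The calculation is carried out in Appendix~\ref{app:derivatives}.

\subsection{Control the Fisher information of powers of the Hessian}

The Fisher information of an admissible function $F$ is
\begin{align*}
  \mathcal I(F):=\E\sum_{k=1}^d\Tr\left(\partial_kF\cdot\partial_k\log F\right).
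\end{align*}
The integrand is nonnegative by Equation~\eqref{eq:chain}. The following estimate is the main step of the paper.
\begin{lemma}
  \label{lem:fisher}
  For every $q\ge1$, the first derivatives of $H^q$ belong to $L^2(\gamma)$ and
  \begin{align*}
    \mathcal I(H^q)\le q\,\E\Tr(H^q).
  \end{align*}
\end{lemma}
We prove it in Section~\ref{sub:tensor} by testing Lemma~\ref{lem:MA} against $H^q$. This produces an energy in which derivatives are weighted by $H^{-1}$, and the symmetry of the third derivatives of $\varphi$ lets us trade that weight for the derivative of the logarithm.

\subsection{Control the entropy}

The second estimate holds for general matrix-valued functions on Gaussian space.
\begin{lemma}
  \label{lem:entropy}
  Let $F$ and $M$ be admissible. Assume that the first derivatives of $F$ belong to $L^2(\gamma)$ and that $\E M\preceq\Id$. Then
  \begin{align*}
    \E\Tr(F\log M)\le\tfrac12\,\mathcal I(F).
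  \end{align*}
\end{lemma}
This combines two known results: the joint convexity of quantum relative entropy~\cite{Lieb,Lindblad}, and the matrix-valued modified logarithmic Sobolev inequality (see~\cite{CT,GJL,LJL} for this circle of ideas). Both follow from one elementary convexity property, and Section~\ref{sub:convexity} contains a full proof.

\subsection{Proof of Lemma~\ref{lem:moments}}
\label{sub:proof_moments}

Dilating $p$ by a factor $s$ multiplies both $H$ and $\sqrt{\rho(p)}$ by $s$, so we may assume $\rho(p)=1$. Let $m(q)=\E\Tr(H^q)$. Since $H$ is admissible, we can differentiate under the expectation. For $q\ge1$,
\begin{align*}
  m'(q)=\E\Tr(H^q\log H)
  \stackrel{(i)}{\le}\frac12\,\mathcal I(H^q)
  \stackrel{(ii)}{\le}\frac q2\,m(q).
\end{align*}
Step (i) is Lemma~\ref{lem:entropy} with $F=H^q$ and $M=H$, which applies because $\E H\preceq\Id$ by Equation~\eqref{eq:mean}. Step (ii) is Lemma~\ref{lem:fisher}. Equation~\eqref{eq:mean} also gives $m(1)\le d$. Integrating from $1$ to $q$ yields $m(q)\le d\,e^{(q^2-1)/4}$. \qed

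\subsection{Proof of Theorem~\ref{thm:main}}

E.~Milman~\cite[Theorem 1.5]{Milman} proved that there is a universal constant $c_0\in(0,1]$ with the following property: if $p$ is log-concave and $\int\left|f-\int fp\right|p\le D$ for all $1$-Lipschitz functions $f$, then $\psi(p)\ge c_0/D$. By the Cauchy--Schwarz inequality, it therefore suffices to show that every $1$-Lipschitz $f$ satisfies
\begin{align}
  \label{eq:lipschitz}
  \Var_p(f)\le e^{q/2}d^{2/q}\rho(p).
\end{align}
If $p$ is regular, then
\begin{align*}
  \Var_p(f)=\Var_\gamma(f\circ\nabla\varphi)
  \stackrel{(i)}{\le}\E\norm{H}^2
  \stackrel{(ii)}{\le}\left(\E\Tr(H^q)\right)^{2/q}
  \stackrel{(iii)}{\le}e^{q/2}d^{2/q}\rho(p).
\end{align*}
Step (i) is the Gaussian Poincar\'e inequality. Step (ii) uses $\norm{H}^q\le\Tr(H^q)$ and Jensen's inequality with $q\ge2$. Step (iii) is Lemma~\ref{lem:moments}.

For a general log-concave $p$, take $X\sim p$ independent of $G$, and let $r_\epsilon$ be the density of $X_\epsilon=X+\sqrt\epsilon\,G$. It is smooth, positive and log-concave by Pr\'ekopa's theorem, and
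\begin{align*}
  -\nabla^2\log r_\epsilon(x)=\epsilon^{-1}\Id-\epsilon^{-2}\Cov(X\mid X_\epsilon=x)\preceq\epsilon^{-1}\Id.
\end{align*}
Hence the density $p_\epsilon(x)\propto r_\epsilon(x)e^{-\epsilon\norm{x}^2/2}$ is regular. For any continuous $u$ of at most quadratic growth, dominated convergence gives
\begin{align*}
  \int u\,p_\epsilon=\frac{\E\big[u(X_\epsilon)e^{-\epsilon\norm{X_\epsilon}^2/2}\big]}{\E\big[e^{-\epsilon\norm{X_\epsilon}^2/2}\big]}\longrightarrow\int u\,p
  \qquad\text{as }\epsilon\to0.
\end{align*}
So $\Var_{p_\epsilon}(f)\to\Var_p(f)$ and $\rho(p_\epsilon)\to\rho(p)$, and Equation~\eqref{eq:lipschitz} passes to the limit. \qed

\section{Proof of auxiliary lemmas}

It remains to establish Lemmas~\ref{lem:fisher} and~\ref{lem:entropy}.

\subsection{A tensor bound and proof of Lemma~\ref{lem:fisher}}
\label{sub:tensor}

Consider the two functions
\begin{align*}
  J=\sum_{k}\Tr\left(\partial_k(H^q)\,\partial_k\log H\right),
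  \qquad
  K=\sum_{k,l}(H^{-1})_{kl}\Tr\left(\partial_k(H^q)\,\partial_lH\right).
\end{align*}
Since $\log(H^q)=q\log H$, we have $\mathcal I(H^q)=q\,\E J$. We show that $J\le K$ pointwise and that $\E K\le\E\Tr(H^q)$.

\paragraph{Proof that $J\le K$:} Neither function depends on the choice of orthonormal coordinates. At a given point, choose coordinates in which $H=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$. Write $\varphi_{ijk}=\partial_i\partial_j\partial_k\varphi=(\partial_kH)_{ij}$, and let
\begin{align*}
  D_{ij}=q\int_0^1\left(u\lambda_i+(1-u)\lambda_j\right)^{q-1}du
\end{align*}
be the divided difference of the $q$-th power. It is positive and symmetric in $i,j$. As $q\ge1$, it is nondecreasing in $\lambda_j$. Equation~\eqref{eq:chain} gives
\begin{align}
  \label{eq:JK}
  J=\sum_{i,j,k}\varphi_{ijk}^2\,D_{ij}\log[\lambda_i,\lambda_j],
  \qquad
  K=\sum_{i,j,k}\varphi_{ijk}^2\,\frac{D_{ij}}{\lambda_k}.
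\end{align}
The convexity of $t\mapsto1/t$ implies $\log[\lambda_i,\lambda_j]\le\frac12(\lambda_i^{-1}+\lambda_j^{-1})$. Therefore
\begin{align*}
  K-J\stackrel{(i)}{\ge}\sum_{i,j,k}\varphi_{ijk}^2\,D_{ij}\left(\frac1{\lambda_k}-\frac1{\lambda_j}\right)
  \stackrel{(ii)}{=}\frac12\sum_{i,j,k}\varphi_{ijk}^2\,(D_{ij}-D_{ik})\left(\frac1{\lambda_k}-\frac1{\lambda_j}\right)
  \stackrel{(iii)}{\ge}0.
\end{align*}
Step (i) uses the bound on $\log[\lambda_i,\lambda_j]$ and the symmetry in $i,j$. Step (ii) uses the symmetry of $\varphi_{ijk}$ in $j,k$. For (iii), both brackets are nonnegative when $\lambda_j\ge\lambda_k$, and both are nonpositive otherwise.

\paragraph{Proof that $\E K\le\E\Tr(H^q)$:} Take a smooth compactly supported $\chi:\R^d\to[0,1]$ that equals $1$ near the origin, and set $\chi_R(x)=\chi(x/R)$. Let $v$ be the vector field with coordinates $v_l=\Tr(H^q\partial_lH)$. Below, $C$ denotes constants that may depend on $a,b,d,q,\chi$ but not on $R$. Since $H$ is admissible, Equation~\eqref{eq:JK} shows that
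\begin{align}
  \label{eq:coercive}
  \sum_{i,j,k}\varphi_{ijk}^2\le CK,
  \qquad\text{and hence}\qquad
  \norm{H^{-1}v}\le C\sqrt K.
\end{align}
With $E_R=\E[\chi_R^2K]<\infty$, we have
\begin{align*}
  \E\Tr(H^q)
  \stackrel{(i)}{\ge}-\E\left[\chi_R^2\Tr(H^q\,LH)\right]
  \stackrel{(ii)}{=}E_R+2\,\E\left[\chi_R\nabla\chi_R^\top H^{-1}v\right]
  \stackrel{(iii)}{\ge}E_R-\frac CR\sqrt{E_R}.
\end{align*}
Step (i) uses Lemma~\ref{lem:MA} and $H^q\succeq0$. Step (ii) is the integration by parts $-\E[h\,Lu]=\E[\nabla h^\top H^{-1}\nabla u]$, applied to $h=\chi_R^2(H^q)_{ij}$ and $u=H_{ij}$ and summed over $i,j$. Step (iii) uses $\norm{\nabla\chi_R}\le C/R$, Equation~\eqref{eq:coercive} and the Cauchy--Schwarz inequality.

It follows that $\sqrt{E_R}\le(\E\Tr(H^q))^{1/2}+C/R$. Letting $R\to\infty$, Fatou's lemma gives $\E K\le\E\Tr(H^q)$. Finally, Equation~\eqref{eq:coercive} shows that the first derivatives of $H$ are in $L^2(\gamma)$, and by Equation~\eqref{eq:chain} so are those of $H^q$. This proves Lemma~\ref{lem:fisher}. \qed

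\subsection{Joint convexity and proof of Lemma~\ref{lem:entropy}}
\label{sub:convexity}

For $A$ positive definite and $B$ symmetric, let
\begin{align*}
  Q(A,B):=\Tr\left(B\,\frac{d}{ds}\Big|_{s=0}\log(A+sB)\right),
  \qquad\text{so that}\qquad
  \mathcal I(F)=\E\sum_kQ(F,\partial_kF).
\end{align*}
In an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_i$, Equation~\eqref{eq:chain} gives
\begin{align*}
  Q(A,B)&=\int_0^1\sum_{i,j}\frac{B_{ij}^2}{u\lambda_i+(1-u)\lambda_j}\,du\\
  &=\int_0^1\max_{Y\in\R^{d\times d}}\left\{2\Tr(Y^\top B)-u\Tr(Y^\top AY)-(1-u)\Tr(YAY^\top)\right\}du,
\end{align*}
as one sees by maximizing over each entry of $Y$. The last expression does not depend on the basis, and the quantity in braces is linear in $(A,B)$. Hence $Q$ is jointly convex.

Define $\Ent(F):=\E\Tr(F\log F)-\Tr(\E F\log\E F)$. We prove that
\begin{align}
  \label{eq:sandwich}
  \E\Tr(F\log M)\le\Ent(F)\le\tfrac12\,\mathcal I(F).
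\end{align}

\paragraph{Proof of the first inequality in Equation~\eqref{eq:sandwich}:} For positive definite $A,B$, put $A_u=B+u(A-B)$. The function $u\mapsto\Tr(A_u\log A_u)$ has first derivative $\Tr((A-B)(\log A_u+\Id))$ and second derivative $Q(A_u,A-B)$. By Taylor's formula,
\begin{align*}
  \Tr(A\log A-A\log B)=\Tr(A-B)+\int_0^1(1-u)\,Q(A_u,A-B)\,du.
\end{align*}
The left-hand side is therefore jointly convex in $(A,B)$. Jensen's inequality gives
\begin{align*}
  \E\Tr(F\log F-F\log M)\ge\Tr(\E F\log\E F)-\Tr(\E F\log\E M)\ge\Tr(\E F\log\E F),
\end{align*}
where the last step holds because $\E F\succeq0$ and $\log\E M\preceq0$. Rearranging gives the claim.

\paragraph{Proof of the second inequality in Equation~\eqref{eq:sandwich}:} We follow the semigroup proof of Bakry and \'Emery~\cite{BGL}. Let $P_tu(x)=\E\,u(e^{-t}x+\sqrt{1-e^{-2t}}\,G)$ be the Ornstein--Uhlenbeck semigroup, which preserves $\gamma$, and set $F_t=P_tF$. The eigenvalues of $F_t$ obey the same bounds as those of $F$. Since $F$ is bounded, the spatial derivatives of $F_t$ are bounded, locally uniformly in $t>0$. Moreover,
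\begin{align*}
  \partial_tF_t=\Delta F_t-x\cdot\nabla F_t,
  \qquad
  \partial_kF_t=e^{-t}P_t(\partial_kF),
\end{align*}
the second identity being valid because $\partial_kF\in L^2(\gamma)$. For $t>0$,
\begin{align*}
  -\frac{d}{dt}\E\Tr(F_t\log F_t)
  &\stackrel{(i)}{=}\E\sum_kQ(F_t,\partial_kF_t)
  =e^{-2t}\,\E\sum_kQ\left(P_tF,P_t(\partial_kF)\right)\\
  &\stackrel{(ii)}{\le}e^{-2t}\,\E\sum_kP_t\left(Q(F,\partial_kF)\right)
  =e^{-2t}\,\mathcal I(F).
\end{align*}
Step (i) is Gaussian integration by parts in $-\E\Tr((\log F_t+\Id)\,\partial_tF_t)$. Step (ii) is Jensen's inequality for $Q$. Pointwise, $F_t\to F$ as $t\to0$ and $F_t\to\E F$ as $t\to\infty$. Integrating over $t\in(0,\infty)$ and using bounded convergence at both ends gives $\Ent(F)\le\frac12\mathcal I(F)$. This proves Lemma~\ref{lem:entropy}. \qed

\appendix

\section{Derivatives of the Monge--Amp\`ere equation and proof of Lemma~\ref{lem:MA}}
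\label{app:derivatives}

The change of variables formula $\gamma=(p\circ\nabla\varphi)\det H$ reads
\begin{align*}
  \log\det H=V(\nabla\varphi)-\tfrac12\norm{x}^2-\tfrac d2\log(2\pi).
\end{align*}
Put $w=(\nabla V)\circ\nabla\varphi$ and $W=(\nabla^2V)\circ\nabla\varphi$. Differentiating in $x_i$ and then in $x_j$, we obtain
\begin{align}
  \label{eq:first}
  \Tr(H^{-1}\partial_iH)&=(Hw-x)_i,\\
  \label{eq:second}
  \Tr(H^{-1}\nabla^2H_{ij})-\Tr(H^{-1}\partial_iH\,H^{-1}\partial_jH)&=w^\top\nabla H_{ij}+(HWH)_{ij}-\delta_{ij},
\end{align}
where we used $\partial_i\partial_jH=\nabla^2H_{ij}$. By the symmetry of $\varphi_{ikl}$ and Equation~\eqref{eq:first},
\begin{align*}
  \sum_i\partial_i(H^{-1})_{ij}
  =-\sum_{i,k,l}(H^{-1})_{ik}\varphi_{ikl}(H^{-1})_{lj}
  =-\sum_l\Tr(H^{-1}\partial_lH)(H^{-1})_{lj}
  =(H^{-1}x-w)_j.
\end{align*}
Since $\nabla\gamma=-x\gamma$, the terms containing $H^{-1}x$ cancel when the divergence defining $L$ is expanded, and
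\begin{align*}
  Lu=\Tr(H^{-1}\nabla^2u)-w^\top\nabla u.
\end{align*}
Equation~\eqref{eq:second} now becomes
\begin{align*}
  (LH+\Id)_{ij}=\Tr(H^{-1}\partial_iH\,H^{-1}\partial_jH)+(HWH)_{ij}.
\end{align*}
The first term on the right is the Gram matrix of the symmetric matrices $H^{-1/2}(\partial_iH)H^{-1/2}$. The second is positive semidefinite because $V$ is convex. Hence $LH+\Id\succeq0$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728, 2026.

\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{Bizeul} P.~Bizeul. Optimal $MM^*$ bounds for convex bodies. arXiv:2607.29458, 2026.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

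\bibitem{Brenier} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{Caf92} L.~A. Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.}, 5:99--104, 1992.

\bibitem{Caf00} L.~A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}, 214:547--563, 2000.

\bibitem{CT} R.~Y. Chen and J.~A. Tropp. Subadditivity of matrix $\varphi$-entropy and concentration of random matrices. \emph{Electron. J. Probab.}, 19, 2014.

\bibitem{Chen} Y.~Chen. An almost constant lower bound of the isoperimetric coefficient in the KLS conjecture. \emph{Geom. Funct. Anal.}, 31:34--61, 2021.

\bibitem{CK} Y.~Chen and B.~Klartag. Digesting the proof of the sharp thin-shell inequality. arXiv:2607.23307, 2026.

\bibitem{CP} S.~Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. arXiv:2203.04954, 2022.

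\bibitem{CF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone transport maps between unbounded domains. \emph{Discrete Contin. Dyn. Syst.}, 39:7101--7112, 2019.

\bibitem{Eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{GJL} L.~Gao, M.~Junge and N.~LaRacuente. Fisher information and logarithmic Sobolev inequality for matrix valued functions. arXiv:1807.08838, 2018.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.}, 13:541--559, 1995.

\bibitem{KM} C.~Kipp and E.~Milman. A simple proof of the Slicing Theorem via Gaussian transport. arXiv:2611.41211, 2026.

\bibitem{Klartag} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.}, 2023.

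\bibitem{KL} B.~Klartag and J.~Lehec. Bourgain's slicing problem and KLS isoperimetry up to polylog. \emph{Geom. Funct. Anal.}, 32:1134--1159, 2022.

\bibitem{KLnotes} B.~Klartag and J.~Lehec. Isoperimetric inequalities in high-dimensional convex sets. arXiv:2406.01324, 2024.

\bibitem{Kol13} A.~V. Kolesnikov. On Sobolev regularity of mass transport and transportation inequalities. arXiv:1007.1103, 2010.

\bibitem{Kol14} A.~V. Kolesnikov. Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures. \emph{Discrete Contin. Dyn. Syst.}, 34:1511--1532, 2014.

\bibitem{LV} Y.~T. Lee and S.~S. Vempala. Eldan's stochastic localization and the KLS hyperplane conjecture: an improved lower bound for expansion. In \emph{Proc. FOCS}, pages 998--1007, 2017.

\bibitem{Letwin} B.~Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164, 2026.

\bibitem{LJL} H.~Li, M.~Junge and N.~LaRacuente. Graph H\"ormander systems. Preprint, 2020.

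\bibitem{Lieb} E.~H. Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.}, 11:267--288, 1973.

\bibitem{Lindblad} G.~Lindblad. Expectations and entropy inequalities for finite quantum systems. \emph{Comm. Math. Phys.}, 39:111--119, 1974.

\bibitem{Milman} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.}, 177:1--43, 2009.

\bibitem{SZ} Song and Zhang. An $O(1)$ bound for the KLS constant. Preprint, 2026.

\end{thebibliography}
}

\end{document}
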